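\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tU}{\tilde U}

\begin{document}
\title{Particle Loss in the Dilute Bose-Hubbard Chain beyond Rate Equations:\\ Arbitrary Coupling and Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate equations for two-body loss in the one-dimensional Bose-Hubbard model rest on a factorization of correlations. We dispense with this assumption at low filling $n$. For arbitrary interaction and loss rate, and uniformly in the system size, we prove that the Lindblad evolution of the momentum distribution follows a process of annihilating straight lines. The error is $O(n^{1/24})$, and the result holds until each atom has met of order $n^{-1/24}$ others. Thermal initial states at any fixed temperature are included. We show that no closed rate equation is exact in this limit, even with the full two-body $T$ matrix, and we compute the leading correction. For a thermal gas we derive the Zeno rate equation with an error bound and establish the $t^{-1/2}$ decay in a power-law time window. The same decay holds at any coupling if the gas is cold. For two colliding beams the rate equation gives the wrong exponent: the filling decays as $t^{-1/2}$ instead of $t^{-1}$, with an amplitude independent of the loss rate.
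\end{abstract}
\maketitle

\section{Introduction}

Inelastic collisions remove atoms from an optical lattice in pairs. When they are fast, they suppress double occupancy and so slow themselves down, which is a many-body form of the quantum Zeno effect~\cite{Syassen,GarciaRipoll}. The decay of the filling $\bar n$ is commonly fitted to
\begin{equation}\label{eq:phen}
d\bar n/dt=-\gamma_2\bar n^2 .
\end{equation}
A natural setting in which to test this law is the Bose-Hubbard chain with hopping $J$, interaction $U$ and doublon loss rate $\gamma$.

Microscopic approaches replace Eq.~\eqref{eq:phen} by an equation for the momentum distribution,
\begin{equation}\label{eq:rate}
\partial_t n_k=-\int\frac{dq}{2\pi}\,K(v_k-v_q)\,n_kn_q,\qquad v_k=2J\sin k .
\end{equation}
For $J\ll\max(|U|,\gamma)$, Rossini et al.~\cite{Rossini} obtained a kernel $K(w)\propto w^2$ and a $t^{-1/2}$ decay by assuming a time-dependent generalized Gibbs ensemble~\cite{Lange}. This assumption underlies much of the theory of losses in one dimension~\cite{Bouchoule,Rosso,Riggio} and has been tested numerically~\cite{Lumia}. Huang, Giamarchi and Cazalilla~\cite{HGC} derived the quadratic kernel from the Keldysh path integral, to first order in the effective loss vertex. For thermal initial states they found that the deviations from Eq.~\eqref{eq:phen} are largest at low filling.

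Outside the Zeno regime, the most complete treatment we know of is that of Hosseinabadi and Moessner~\cite{HM1}. They resummed ladder diagrams for the dilute gas at $U=0$ and obtained Eq.~\eqref{eq:rate} with a $T$-matrix kernel. On the lattice they also report a regime in which two velocity packets survive and segregate into domains~\cite{HM2}. Related resummations are developed in Ref.~\cite{Blommel}.

Each of these treatments closes the hierarchy of correlation functions by an approximation. In one dimension, low density is not enough to justify this step. Classical particles that move ballistically on a line and annihilate on contact do not obey their Boltzmann equation~\cite{EF,BRL,Richardson,BEK}.

In this work we control the dilute chain without a closure and without restricting to the Zeno regime. We show that the atoms behave as wave packets on straight lines, with two-body quantum scattering at the crossings. This picture is familiar from the semiclassical theory of gapped chains~\cite{SY,DS}. Here we prove it for the lossy lattice model in the thermodynamic limit, for a number of collisions per atom that diverges as a power of $1/n$. The long time range lets us obtain decay laws of the quantum gas and decide when Eq.~\eqref{eq:rate} holds. The price is that the filling must be small, which Refs.~\cite{Rossini,HGC} do not require.

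The article is organized as follows. Section~\ref{sec:form} treats two atoms and then states the many-body result. Section~\ref{sec:corr} gives the correction to the rate equation. Sections~\ref{sec:thermal} and~\ref{sec:beams} apply the formalism to a thermal gas and to colliding beams. The longer proofs are in the Appendices.

\section{Formalism}\label{sec:form}

\subsection{Two-atom case}

We consider bosons on $\mathbb Z$ with
\begin{align}
H&=-J\sum_x\big(b_x^\dagger b_{x+1}+\mathrm{h.c.}\big)+\frac U2\sum_x b_x^{\dagger2}b_x^2,\\
\partial_t\varrho&=\cL\varrho=-i[H,\varrho]+\frac\gamma2\sum_x\Big(b_x^2\varrho\, b_x^{\dagger2}-\tfrac12\{b_x^{\dagger2}b_x^2,\varrho\}\Big),
\end{align}
where $J,\gamma>0$ and $U$ is real. An isolated doublon decays at rate $\gamma$, as in Ref.~\cite{HGC}. We write $\hat n_x=b_x^\dagger b_x$, $\epsilon_k=-2J\cos k$ and $\tU=U-i\gamma/2$.

Until they are lost, two atoms evolve with the Hamiltonian $H_2$ obtained from $H$ by replacing $U$ with $\tU$ (see Refs.~\cite{Durr,Marche} for related two-body problems). Consider the symmetric function given for $x\le x'$ by
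\begin{equation}\label{eq:bethe}
e^{i(kx+qx')}+S\,e^{i(qx+kx')} .
\end{equation}
It solves the eigenvalue equation with energy $\epsilon_k+\epsilon_q$ for $x<x'$. At $x=x'$ the equation reduces to $iw(1-S)+\tU(1+S)=0$, where $w=v_k-v_q$. For $w>0$ this gives
\begin{equation}
S(w)=\frac{w-i\tU}{w+i\tU}.
\end{equation}
The loss probability per encounter, $1-|S|^2$, and the associated kernel are
\begin{equation}\label{eq:p}
p(w)=\frac{2\gamma|w|}{(|w|+\gamma/2)^2+U^2},\qquad K(w)=|w|\,p(w).
\end{equation}
For $U=0$ and small momenta, $K$ is the $T$-matrix kernel of Ref.~\cite{HM1}.

\subsection{General case}

Let $n$ be the initial filling and $f$ a probability distribution on the Brillouin zone. We introduce the lengths
\begin{equation}
L=n^{-25/24},\qquad \ell=\lceil n^{-5/8}\rceil ,
\end{equation}
and divide the lattice into cells of $\ell$ sites. Let $W_0$ be the union of the cells that meet $[-100L,100L]$. Let $\chi_k$ be the one-atom state equal to $\ell^{-1/2}e^{ikx}$ on a cell, and define the cell state
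\begin{equation}
\sigma=(1-n\ell)|0\rangle\langle0|+n\ell\int f(dk)\,|\chi_k\rangle\langle\chi_k| .
\end{equation}

Throughout, density matrices commute with the atom number and contain a bounded number of atoms. The bound is arbitrary and enters no estimate, so the thermodynamic limit may be taken first. We call $\varrho$ \emph{dilute} if, for a constant $C_0$,
\begin{align}
&\langle\hat n_x\hat n_y\rangle\le C_0\,n\,(n+\delta_{xy}),\label{eq:A}\\
&\Big\|\varrho-\Big(\bigotimes_{\text{cells in }W_0}\sigma\Big)\otimes\varrho^{\rm out}\Big\|_1\le C_0\,n^{1/12},\label{eq:B}
\end{align}
where $\varrho^{\rm out}$ is some state outside $W_0$ with $\langle\hat n_x\rangle\le C_0n$.

Products of cell states over an interval containing $W_0$ are dilute. So are the initial states of Ref.~\cite{HGC}, the Gibbs states of hard-core bosons, at any fixed inverse temperature $0\le\beta<\infty$. For fugacity $z$ they have
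\begin{equation}\label{eq:MB}
n=zI_0(2\beta J),\qquad f(dk)=\frac{e^{2\beta J\cos k}}{I_0(2\beta J)}\,\frac{dk}{2\pi},
\end{equation}
where $I_0$ is the modified Bessel function (Appendix~\ref{app:gibbs}).

Next we define the \emph{line process}, in the variables $Y=nx$ and $\tau=nt$. Points $(Y,k)$ are drawn from a Poisson process of intensity $dY f(dk)$, and each defines a line $Y+v_k\tau$. Every pair of lines is \emph{marked} independently with probability $p(v_k-v_q)$. All lines are initially alive. When two living lines that form a marked pair cross, both die.

If all speeds are at most $V$, no line can enter a backward cone of slope $V$. The history inside the cone thus depends only on the finitely many lines that start in its base, so the process is well defined. Let $s(v,\tau)$ be the probability that an added line of velocity $v$ is alive at time $\tau$. Let $\mu$ be the distribution of $v_k$ under $f$. The density of living lines is $\rho(\tau)=\int s(v,\tau)\,\mu(dv)$.

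To measure the momentum distribution in $I=[0,L]\cap\mathbb Z$, take a real periodic $C^1$ function $g$ and set
\begin{equation}
A_g=\frac1{nL}\sum_{x,y\in I}b_x^\dagger b_y\int\frac{dk}{2\pi}\,g(k)\,e^{ik(x-y)} .
\end{equation}
The coarse-grained filling is $\bar n(t)=n\langle A_1\rangle_t$.

\begin{theorem}\label{thm:main}
Let $\varrho$ be dilute and let $n^{1/5}\le|\tU|/J\le n^{-1}$. Then for $0\le Jt\le n^{-25/24}$,
\begin{equation}\label{eq:main}
\Big|\Tr\big(A_g\,e^{t\cL}\varrho\big)-\int f(dk)\,g(k)\,s(v_k,nt)\Big|\le C\big(\|g\|_\infty+\|g'\|_\infty\big)\,n^{1/24},
\end{equation}
where $C$ depends only on $C_0$.
\end{theorem}

Any fixed $U$ and $\gamma$ satisfy the hypothesis when $n$ is small. The couplings may also grow as $n\to0$, so that the Zeno and dilute limits can be taken together.

The proof is given in Appendices~\ref{app:loc}--\ref{app:main}. It advances in time steps that are long on the scale of $1/J$ but short compared with the time between encounters. During one step, the empty stretches between atoms cut the chain into independent pieces with at most two atoms each, and Eq.~\eqref{eq:bethe} solves each piece. The same empty stretches shield the observed region from the rest of the gas. For this reason no bound on the local boson number is needed.

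\section{Correction to the Rate Equation}\label{sec:corr}

A line that is still alive has had no effect on the others. To use this, run the process without a test line $\Lambda$ of velocity $v$, and let
\begin{equation}\label{eq:u}
u_\Lambda(\tau)=\prod\big[1-p(v-v')\big],
\end{equation}
where the product is over the lines that cross $\Lambda$ alive before time $\tau$, and $v'$ denotes their velocities. The marks involving $\Lambda$ are independent of this evolution, so $s(v,\tau)=\E\,u_\Lambda(\tau)$. In the same way, two test lines $\Lambda,\Lambda'$ that meet at time $\tau$ both arrive alive with probability $\E[u_\Lambda u_{\Lambda'}]$.

We shall use the Mecke formula~\cite{LP}. It states that the expectation of a sum over distinct points of a Poisson process equals the integral, against the intensity, of the expectation with those points added. Applied to the line that kills $\Lambda$, it gives the exact equation
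\begin{equation}\label{eq:exact}
\partial_\tau s(v,\tau)=-\int\mu(dv')\,K(v-v')\Big[s(v,\tau)s(v',\tau)+\operatorname{Cov}(u_\Lambda,u_{\Lambda'})\Big].
\end{equation}
Dropping the covariance gives Eq.~\eqref{eq:rate} with the kernel~\eqref{eq:p}. We denote the solution of that equation by $s_B$ and its density by $\rho_B$.

\begin{theorem}\label{thm:defect}
As $\tau\to0$,
\begin{equation}\label{eq:defect}
\rho(\tau)-\rho_B(\tau)=-2\tau^2\int_{v_1<v_2<v_3}K(v_2-v_1)K(v_3-v_2)\,p(v_3-v_1)\prod_{i=1}^3\mu(dv_i)+O(\tau^3).
\end{equation}
\end{theorem}

\begin{proof}
The base of the backward cone from the meeting point of $\Lambda$ and $\Lambda'$ contains one line with probability $O(\tau)$, and more than one with probability $O(\tau^2)$. Hence the covariance equals $\E[(1-u_\Lambda)(1-u_{\Lambda'})]+O(\tau^2)$, and only configurations with one line matter.

A line of velocity $v''$ can cross both test lines before they meet only if $v''$ is not between $v$ and $v'$. In that case the starting points for which it does so fill an interval of length $\tau\min(|v''-v|,|v''-v'|)$. Its contribution is weighted by $p(v-v'')p(v'-v'')$.

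Insert this in Eq.~\eqref{eq:exact} and integrate over $v$. Each ordered triple $v_1<v_2<v_3$ occurs four times, each time with weight $\tau K(v_2-v_1)K(v_3-v_2)p(v_3-v_1)$. By Gronwall's inequality $s-s_B=O(\tau^2)$, so the factorized terms contribute $O(\tau^3)$ to $\rho-\rho_B$. Integration over time gives Eq.~\eqref{eq:defect}.
\end{proof}

The integral is strictly positive for every thermal state, every $U$ and every $\gamma>0$. By Theorem~\ref{thm:main}, the corresponding relative error in $\bar n(t)$ stays finite as $n\to0$.

A different collision term cannot repair this. Suppose that the limiting distribution obeyed an autonomous first-order equation for all initial data. The covariance vanishes at $\tau=0$, so that equation would have to be Eq.~\eqref{eq:rate} with the kernel~\eqref{eq:p}, which Theorem~\ref{thm:defect} excludes.

\section{Losses in a Thermal Gas}\label{sec:thermal}

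The correction~\eqref{eq:defect} carries an extra factor $p$, which suggests that a rate equation holds when a single encounter is unlikely to cause a loss. To make this precise, write
\begin{equation}\label{eq:kappa}
K(w)=\frac{\kappa w^2}{1+(w^2+\gamma|w|)/|\tU|^2},\qquad \kappa=\frac{2\gamma}{U^2+\gamma^2/4}.
\end{equation}
The quadratic kernel $\kappa w^2$ is that of Ref.~\cite{Rossini}. It is twice the kernel of Ref.~\cite{HGC}; the difference is the bosonic factor $\sqrt2$ in the amplitude for forming a doublon.

For even $\mu$, the rate equation with kernel $\kappa w^2$ can be solved by quadrature (cf.\ Refs.~\cite{Rossini,Riggio}). Direct substitution shows that its solution is
\begin{equation}\label{eq:Z}
s_Z(v,\tau)=F(a)\,e^{-av^2},\qquad \rho_Z(\tau)=F(a)^2,
\end{equation}
where
\begin{equation}\label{eq:Fa}
F(a)=\int e^{-av^2}\mu(dv),\qquad \frac{da}{d\tau}=\kappa F(a)^2,\qquad a(0)=0 .
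\end{equation}

\begin{theorem}\label{thm:zeno}
Let $\mu$ be even and $0<V\le2J$. Set
\begin{equation}
T=\kappa V^2\tau,\qquad \delta=\frac{V(V+\gamma)}{|\tU|^2}+\mu(|v|>V).
\end{equation}
There is an absolute constant $C$ such that, for all $\tau\ge0$,
\begin{equation}\label{eq:zeno}
|\rho(\tau)-\rho_Z(\tau)|\le C\delta\,(1+T)^5 .
\end{equation}
If $\mu$ is supported in $[-V,V]$, the same bound holds for $|s(v,\tau)-s_Z(v,\tau)|$ with $|v|\le V$.
\end{theorem}

The proof is in Appendix~\ref{app:zeno}. The error grows only polynomially in $T$, so the estimate extends into the algebraic decay. There are two cases of interest.

\emph{Zeno regime.} Take $V=2J$, so that $\delta\to0$ when $J/|\tU|\to0$. Theorems~\ref{thm:main} and~\ref{thm:zeno} then derive the rate equation of Refs.~\cite{Rossini,HGC} from the full Bose-Hubbard dynamics, with an error bound.

For the thermal distribution~\eqref{eq:MB}, the density of $\mu$ at $v=0$ is $\mu_0=\cosh(2\beta J)/[2\pi JI_0(2\beta J)]$. For large $a$ we have $F(a)\sim\mu_0\sqrt{\pi/a}$, and Eq.~\eqref{eq:Fa} gives $a\sim\mu_0\sqrt{2\pi\kappa\tau}$. Therefore
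\begin{equation}\label{eq:hot}
\bar n(t)=\frac{\cosh(2\beta J)}{I_0(2\beta J)}\sqrt{\frac{n}{8\pi J^2\kappa t}}\;\big[1+o(1)\big]
\end{equation}
at fixed $\beta J$, in any limit $n,\delta\to0$ covered by Theorem~\ref{thm:main} in which
\begin{equation}
1\ll4J^2\kappa nt\ll\delta^{-2/11}.
\end{equation}
This includes $\beta=0$. The agreement with Eq.~\eqref{eq:phen} found at high temperature in Ref.~\cite{HGC} is thus confined to early times.

\emph{Cold gas at arbitrary coupling.} Fix $U$, $\gamma$ and $J$, let $\beta J$ be large, and choose $V=\sqrt{J/\beta}\,\ln(\beta J)$. The tail of $\mu$ is then smaller than any power of $1/(\beta J)$, so $\delta=O\big((\beta J)^{-1/2}\ln\beta J\big)$. Laplace's method gives $F(a)=(1+4aJ/\beta)^{-1/2}[1+o(1)]$, uniformly in $a\ge0$. Solving Eq.~\eqref{eq:Fa} and taking $n\to0$ before $\beta\to\infty$, we obtain
\begin{equation}\label{eq:cold}
\bar n(t)=\frac{n\,[1+o(1)]}{\sqrt{1+8\kappa Jnt/\beta}}\qquad\text{for}\quad \kappa Jnt/\beta\le(\beta J)^{1/12}.
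\end{equation}
Within this window, Eq.~\eqref{eq:cold} proves the prediction of Ref.~\cite{HM1} that the $t^{-1/2}$ decay, with a Zeno-type rate, occurs at every loss strength. It also extends that prediction to $U\neq0$.

\section{Losses in Colliding Beams}\label{sec:beams}

We now turn to a case in which the correlations change the exponent. Take a product of cell states with $f=\frac12(\delta_{k_1}+\delta_{k_2})$ and $w=v_{k_1}-v_{k_2}>0$. Equation~\eqref{eq:rate} predicts $\bar n(t)=n/[1+K(w)nt/2]$, which is the phenomenological law~\eqref{eq:phen}.

\begin{theorem}\label{thm:beams}
Fix $U$, $\gamma>0$, $J$, $k_1$ and $k_2$. If $n\to0$ and $nt\to\infty$ with $Jt\le n^{-25/24}$, then
\begin{equation}\label{eq:beams}
\bar n(t)=\sqrt{\frac{2n}{\pi wt}}\;\big[1+o(1)\big].
\end{equation}
\end{theorem}

\begin{proof}
The error in Theorem~\ref{thm:main} is $o(\tau^{-1/2})$ in this range, so it suffices to show that $\rho(\tau)\sim\sqrt{2/(\pi w\tau)}$. The classical two-velocity problem was solved in Ref.~\cite{EF} for $p=1$ and in Refs.~\cite{Richardson,BEK} for general $p$. We give a short derivation of the asymptotics we need.

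Set $Q=1-p(w)<1$. Let $Z(x)$ be the number of fast lines starting in $[0,x]$ that survive all the slow lines starting in $[0,x]$. Reading the lines from left to right respects the order of the crossings. Thus $Z$ is a Markov chain in $x$ that increases by one at rate $1/2$ and decreases by one at rate $(1-Q^Z)/2$. A slow line starting at $x$ meets exactly the fast lines from $[0,x]$ by time $x/w$. The two beams have equal densities at all times, so $\rho(x/w)=\E\,Q^{Z(x)}$.

Write $Z=R+P$. Here $R$ is the number of fast lines minus the number of slow lines, a symmetric random walk of variance $x$. The term $P$ counts the slow lines that pass all the fast lines from $[0,x]$ to their left. Then
\begin{equation}\label{eq:P}
\E\,P(x)=\frac12\int_0^x\rho(y/w)\,dy .
\end{equation}
Let $R_*(x)=\max_{y\le x}[-R(y)]$, for which $\E R_*\sim\sqrt{2x/\pi}$ by the reflection principle. Since $Z\ge0$ and $P$ is nondecreasing, $P\ge R_*$.

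For an upper bound, fix an integer $m\ge1$. At the last passage that occurs with $Z\le m$ we have $P=Z-R\le m+R_*$. The expected number of passages with $Z>m$ is at most $xQ^m/2$. Choosing $m$ proportional to $\ln x$ gives $\E P=\E R_*+O(\ln x)$. Since $\rho$ is monotone, the asymptotic form of Eq.~\eqref{eq:P} can be differentiated, and $\rho(x/w)\sim\sqrt{2/(\pi x)}$.
\end{proof}

Neither $U$ nor $\gamma$ appears in Eq.~\eqref{eq:beams}. The late decay is set by the initial fluctuations of the imbalance between the beams, and the Zeno suppression only delays its onset. At the end of the time window, the rate equation underestimates the filling by a factor of order $n^{-1/48}$, which diverges in the dilute limit.

\section{Conclusion}

We have derived the loss dynamics of the dilute Bose-Hubbard chain from its Lindblad equation at arbitrary coupling, with an error bound that is uniform in the system size. The rate equation is the leading approximation when the loss probability per encounter is small, as it is in the Zeno regime or in a cold gas. In both cases we have proved the $t^{-1/2}$ law in a power-law window. At general coupling the rate equation has a finite error at second order in time, and for colliding beams it gives the wrong exponent.

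These results have limits. They concern a nondegenerate gas at low filling. The exponent $1/24$ has not been optimized, and the bounds are asymptotic statements rather than useful error bars at experimental fillings. We have not treated $t\to\infty$ at fixed $n$. The late decay of a hot gas with $J$ comparable to $|\tU|$ also remains open, although Theorem~\ref{thm:main} reduces it, within its time range, to a classical problem.

\appendix

\section{Locality estimates}\label{app:loc}

In Appendices~\ref{app:loc}--\ref{app:main} we set $J=1$, take $n$ small, and use the scales
\begin{equation}
\Delta=n^{-5/6},\qquad \eta=n^{3/8},\qquad \theta=100\,\eta L=100\,n^{-2/3}.
\end{equation}
They satisfy $L\gg\Delta\gg\theta\gg\ell\gg1/\eta$. The symbol $O(n^\infty)$ denotes a quantity smaller than every power of $n$, uniformly in the other parameters. We write $h$ for the one-atom hopping operator, and $N_\xi=\sum_x\xi(x)\hat n_x$. The evolution $e^{t\cL}$ contracts the trace norm.

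The first lemma is a version of the propagation bound of Ref.~\cite{Schuch}.

\begin{lemma}\label{lem:prop}
Let $\xi>0$ be bounded, with $|\ln\xi(x+1)-\ln\xi(x)|\le\lambda\le1$. Under $\cL$, with any set of bonds removed,
\begin{equation}
\langle N_\xi\rangle_t\le e^{3\lambda t}\langle N_\xi\rangle_0,\qquad \langle N_\xi^2\rangle_t\le e^{6\lambda t}\langle N_\xi^2\rangle_0 .
\end{equation}
\end{lemma}

\begin{proof}
The interaction commutes with $N_\xi$. The dissipator can only lower the mean of an increasing function of the occupations. For the hopping, use
\[
|\xi(x+1)-\xi(x)|\le2\sinh(\lambda/2)\sqrt{\xi(x)\xi(x+1)} .
\]
The Cauchy-Schwarz inequality gives $i[h,\xi]\le4\sinh(\lambda/2)\,\xi\le3\lambda\xi$, and likewise $i[h,\xi^2]\le6\lambda\xi^2$. In first quantization $N_\xi^2=\sum_{i\ne j}\xi(x_i)\xi(x_j)+\sum_i\xi(x_i)^2$. Hence $i[H,N_\xi]\le3\lambda N_\xi$ and $i[H,N_\xi^2]\le6\lambda N_\xi^2$.
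\end{proof}

From now on let $\xi_0(x)=e^{-|x|/L}$.

\begin{lemma}\label{lem:cut}
Let $\cL'$ be obtained from $\cL$ by removing $m$ bonds in $[-200L,200L]$. Let $\varrho$ be a product over regions of the lattice, such that each removed bond joins two different regions and no other bond does. Suppose that all sites within distance $4\Delta$ of the removed bonds are empty, and let $M=\Tr N_{\xi_0}\varrho$. Then for $0\le t\le\Delta$,
\begin{equation}
\|e^{t\cL}\varrho-e^{t\cL'}\varrho\|_1\le Cm(1+M)\,\Delta\,e^{-\Delta/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho'=e^{t\cL'}\varrho$, and let $x,x'$ be the ends of a removed bond. On every initially occupied site $y$,
\[
e^{-|y-x|}\le e^{-(1-1/L)|y-x|}\,e^{|x|/L}\,\xi_0(y)\le Ce^{-7\Delta/2}\xi_0(y).
\]
Lemma~\ref{lem:prop} with $\xi(y)=e^{-|y-x|}$ gives $\Tr\hat n_x\varrho'\le CMe^{-\Delta/2}$, and the same holds for $x'$.

The state $\varrho'$ is a product across the bond, and each factor commutes with its atom number. The hopping term $B$ of the bond therefore satisfies
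\[
\Tr B^2\varrho'=2\langle\hat n_x\rangle\langle\hat n_{x'}\rangle+\langle\hat n_x\rangle+\langle\hat n_{x'}\rangle .
\]
Thus $\|[B,\varrho']\|_1\le2(\Tr B^2\varrho')^{1/2}\le C(1+M)e^{-\Delta/4}$. Duhamel's formula and contractivity complete the proof.
\end{proof}

\section{Wave packets and a single encounter}\label{app:packets}

Consider a line $x(t)=y+v_kt$, and the state $\chi_k$ on the cell containing $y$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Multiply the Fourier transform of $\chi_k$ by $\zeta((q-k)/\eta)$ and normalize. Call the result $\varphi$. Since $|\hat\chi_k(q)|^2\le C/(\ell|q-k|^2)$,
\begin{equation}\label{eq:smooth}
\|\varphi-\chi_k\|\le C(\ell\eta)^{-1/2}\le Cn^{1/8}.
\end{equation}

For $0\le t\le L$, the freely evolved packet $\varphi(t)=e^{-iht}\varphi$ is
\[
\varphi(t,x)=\int\frac{dq}{2\pi}\,e^{i[q(x-y)-\epsilon_qt]}\,e^{iqy}\hat\varphi(q).
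\]
The $j$th derivative of $e^{iqy}\hat\varphi(q)$ is at most $C_j\ell^{j+1/2}$. Suppose that $d=|x-x(t)|\ge\theta/4$. On the support of $\hat\varphi$ we have $|v_q-v_k|t\le2\eta L$, so the first derivative of the phase is at least $d/2$ in modulus. Its higher derivatives are $O(L)$, and $L/d\le\ell$. Integrating by parts $j$ times gives
\[
|\varphi(t,x)|\le C_j\,\ell^{1/2}(\ell/d)^j .
\]
Let $\tilde\varphi(t)$ be the normalized restriction of $\varphi(t)$ to $|x-x(t)|\le\theta/4$. Since $\ell/\theta\le n^{1/24}$,
\begin{equation}\label{eq:trunc}
\|\tilde\varphi(t)-\varphi(t)\|=O(n^\infty).
\end{equation}

\begin{lemma}\label{lem:two}
Let $0\le t<t'\le L$ with $t'-t\le\Delta$. Take two lines that are at least $\theta$ apart at both times, and let $\Phi(t)=b^\dagger(\tilde\varphi_1(t))\,b^\dagger(\tilde\varphi_2(t))|0\rangle$. If the lines do not cross in $[t,t']$, the Lindblad evolution maps $|\Phi(t)\rangle\langle\Phi(t)|$ to $|\Phi(t')\rangle\langle\Phi(t')|$, up to $O(n^\infty)$ in trace norm. If they cross with relative velocity $w$, it maps this state to
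\begin{equation}
[1-p(w)]\,|\Phi(t')\rangle\langle\Phi(t')|+p(w)\,|0\rangle\langle0|,
\end{equation}
up to $C\eta/|\tU|+O(n^\infty)$.
\end{lemma}

\begin{proof}
The evolved state is $|\Psi\rangle\langle\Psi|+(1-\|\Psi\|^2)|0\rangle\langle0|$, where $\Psi=e^{-iH_2(t'-t)}\Phi(t)$. The operator $e^{-iH_2(t'-t)}$ is a contraction.

If the lines do not cross, they stay at least $\theta$ apart. By Eq.~\eqref{eq:trunc}, the interaction applied to the freely evolving pair has norm $|\tU|\,O(n^\infty)$. Since $|\tU|\le1/n$, Duhamel's formula gives $\Psi=\Phi(t')+O(n^\infty)$.

If they cross, let line 1 be the faster one. Then $w\ge2\theta/\Delta\gg\eta$, so $v_q>v_{q'}$ on the support of $\hat\varphi_1(q)\hat\varphi_2(q')$. Superposing the eigenfunctions~\eqref{eq:bethe} gives an exact solution of the two-atom equation. For $x\le x'$ it reads
\[
\psi(t;x,x')=\int\frac{dq\,dq'}{(2\pi)^2}\,\hat\varphi_1(q)\hat\varphi_2(q')\,e^{-i(\epsilon_q+\epsilon_{q'})t}\Big[e^{i(qx+q'x')}+S(v_q-v_{q'})\,e^{i(q'x+qx')}\Big].
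\]
For positive arguments $|S'|\le2/|\tU|$. By Plancherel's theorem, we may replace $S(v_q-v_{q'})$ by $S(w)$ with an error of norm at most $C\eta/|\tU|$, at every time. This leaves
\[
\varphi_1(t,x)\varphi_2(t,x')+S(w)\,\varphi_2(t,x)\varphi_1(t,x').
\]
By Eq.~\eqref{eq:trunc}, up to $O(n^\infty)$, the region $x\le x'$ contains all of the first term and none of the second at time $t$. At time $t'$ the reverse is true. So the symmetric extension of $\psi/\sqrt2$ equals $\Phi(t)$ at time $t$ and $S(w)\Phi(t')$ at time $t'$, within the stated error. Contractivity gives $\Psi=S(w)\Phi(t')$ within the same error.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use lattice units, in which the lines have density $n$. Let $N$ be the number of lines starting in $W_0$, so that $\E N^j\le C_j(nL)^j$ with $nL=n^{-1/24}$. Choose times $0=t_0<\dots<t_r=t$ with steps at most $\Delta$ and $r\le L/\Delta+1$.

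\emph{Good configurations.} Let $G$ be the event that the following hold.
\begin{enumerate}
\item At each $t_j$, no two lines in $[-200L,200L]$ are within distance $\theta$.
\item At each $t_j$, no three lines in $[-200L,200L]$ lie in an interval of length $20\Delta$.
\item No line is within $\theta$ of an end of $W_0$ at time $0$, or of an end of $[0,L]$ at time $t$.
\end{enumerate}
At any fixed time the positions form a Poisson process of density $n$. A union bound gives
\begin{equation}\label{eq:good}
\mathbb P(G^c)\le C\,\frac L\Delta\,nL\,\big[n\theta+(n\Delta)^2\big]+Cn\theta\le Cn^{1/12}.
\end{equation}

\emph{Initial state.} Place an atom in the state $\chi_k$ in the cell of each Poisson point $(y,k)$ in $W_0$. This reproduces the cell state $\sigma$ up to $O(n^2\ell^2)$ per cell, and there are $O(L/\ell)$ cells. The total error is $O(n^{1/3})$.

On $G$, replace each $\chi_k$ by $\tilde\varphi(0)$. The replacements take place in disjoint subsets of $W_0$, so their errors add. By Eq.~\eqref{eq:smooth} the mean error is at most $Cn^{1/8}\,\E N\le Cn^{1/12}$. Together with Eqs.~\eqref{eq:B} and~\eqref{eq:good}, this gives
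\begin{equation}\label{eq:init}
\|\varrho-\E[1_G\varrho_0]\|_1\le Cn^{1/12},
\end{equation}
where $\varrho_0$ is the case $j=0$ of
\begin{equation}\label{eq:ansatz}
\varrho_j=\varrho_j^{\rm out}\otimes\big(\text{one atom in }\tilde\varphi_i(t_j)\text{ for each living line }i\text{ in }W_j\big).
\end{equation}
We construct inductively nested intervals $W_j$ and states $\varrho_j^{\rm out}$ on their complements, starting from $\varrho_0^{\rm out}=\varrho^{\rm out}$. They depend only on the lines and on the marks of pairs that have crossed before $t_j$.

\emph{One step.} At time $t_j$, link any two lines, living or dead, that are at most $10\Delta$ apart. By condition 2, the resulting clusters contain one or two lines. The points within $5\Delta$ of a cluster form an interval of length at most $20\Delta$. Hence, between $5\Delta$ and $25\Delta$ inside each end of $W_j$, there is a point at distance at least $5\Delta$ from all lines. Remove the bonds nearest to these two points, and let $W_{j+1}$ be the interval between them. Also remove the bond midway between each two consecutive clusters in $W_{j+1}$.

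Lines move at most $2\Delta$ in one step, so no line crosses a removed bond during the step. In particular, every line in $W_{j+1}$ started in $W_0$. Each end of the window moves inward by at most $26\Delta$ per step, so $W_r\supset[-40L,40L]$.

The state $\varrho_j$ is a product over the complement of $W_{j+1}$ and the cluster regions. It is empty within $4\Delta$ of every removed bond. By Lemma~\ref{lem:cut} we may evolve these regions separately. We define $\varrho_{j+1}^{\rm out}$ as the evolved state on the complement of $W_{j+1}$.

Each atom of Eq.~\eqref{eq:ansatz} is transferred to the outer factor at most once. Lemma~\ref{lem:prop} with $\lambda=1/L$ therefore bounds the quantity $M$ of Lemma~\ref{lem:cut} by $C(nL+N)$ at every step. At most $N+2$ bonds are removed, so the mean error of cutting is $O(n^\infty)$.

Now consider one cluster region. Apply Lemma~\ref{lem:cut} again, with the vacuum in all other regions. It shows that the evolution in this region agrees with the evolution of the same atoms on $\mathbb Z$, up to $O(n^\infty)$. For one atom, Eq.~\eqref{eq:trunc} gives the state $\tilde\varphi_i(t_{j+1})$. For two atoms, condition 1 allows us to use Lemma~\ref{lem:two}. The resulting states are supported in their regions, and errors add under tensor products.

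The regions thus undergo independent losses with the probabilities of the line process. In other words, $\varrho_j$ evolves into the average of $\varrho_{j+1}$ over the marks of the pairs that cross during the step. The error is at most $C\eta/|\tU|$ per crossing in $W_{j+1}$, plus a term of mean $O(n^\infty)$.

\emph{Sum of the errors.} Two lines cross at most once, so at most $N^2$ crossings contribute. Since $|\tU|\ge n^{1/5}$, we have $\E N^2\,\eta/|\tU|\le Cn^{7/24-1/5}\le Cn^{1/12}$. Contractivity and Eq.~\eqref{eq:init} give
\begin{equation}\label{eq:trace}
\|e^{t\cL}\varrho-\E[1_G\varrho_r]\|_1\le Cn^{1/12}.
\end{equation}

\emph{Observables.} Normalize $g$ so that $\|g\|_\infty+\|g'\|_\infty=1$. Let $N_I$ be the number of atoms in $I$. It commutes with $A_g$, and $A_g^2\le N_I^2/(nL)^2\le CN_{\xi_0}^2/(nL)^2$. Equation~\eqref{eq:A} and Lemma~\ref{lem:prop} show that $A_g^2$ has a bounded mean in $e^{t\cL}\varrho$. The same is true in $\E[1_G\varrho_r]$, because there $N_I$ is at most the Poisson number of lines in $[0,L]$.

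For positive operators $\varrho_a,\varrho_b$ and any $\lambda>0$, splitting the spectrum of $A_g$ at $\pm\lambda$ gives
\[
|\Tr A_g(\varrho_a-\varrho_b)|\le\lambda\|\varrho_a-\varrho_b\|_1+\lambda^{-1}\Tr A_g^2(\varrho_a+\varrho_b).
\]
With $\lambda=n^{-1/24}$ and Eq.~\eqref{eq:trace}, the two means differ by at most $Cn^{1/24}$.

By condition 3, each packet in $\varrho_r$ lies entirely inside or entirely outside $I$. Hence $\Tr A_g\varrho_r=(nL)^{-1}\sum_i[g(k_i)+O(\eta)]$, where the sum runs over the living lines in $[0,L]$. By the Cauchy-Schwarz inequality, dropping $1_G$ from the mean of this sum costs at most $C\,\mathbb P(G^c)^{1/2}\le Cn^{1/24}$. By the Mecke formula, the mean of $(nL)^{-1}\sum_ig(k_i)$ is $\int f(dk)\,g(k)\,s(v_k,nt)$. This proves Eq.~\eqref{eq:main}. \qed

\section{Thermal initial states}\label{app:gibbs}

Let $\varrho$ be the Gibbs state of hard-core bosons on any finite open chain containing $W_0$, with $z$ fixed by Eq.~\eqref{eq:MB}. We write $H_{\rm hc}$ for its Hamiltonian. Constants in this Appendix depend on $\beta J$.

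The Jordan-Wigner transformation maps the chain to free fermions, so $\langle\hat n_x\rangle\le ze^{2\beta J}\le Cn$. Wick's theorem gives $\langle\hat n_x\hat n_y\rangle\le\langle\hat n_x\rangle\langle\hat n_y\rangle$ for $x\ne y$. This proves Eq.~\eqref{eq:A}.

The window $W_0$ contains $m\le Cn^{-5/12}$ cells. Let $H'_{\rm hc}$ be the Hamiltonian with the bonds at their boundaries removed. Its Gibbs state $\varrho'$ is a product over the cells and the outside, and it obeys the same density bound. The sum of the two relative entropies is
\[
D(\varrho\|\varrho')+D(\varrho'\|\varrho)=\beta\Tr(\varrho'-\varrho)(H_{\rm hc}-H'_{\rm hc})\le Cmn,
\]
because the mean energy of a bond is at most $J\langle\hat n_x+\hat n_{x+1}\rangle$ in modulus. Pinsker's inequality $\|\varrho-\varrho'\|_1^2\le2D(\varrho\|\varrho')$ gives $\|\varrho-\varrho'\|_1\le Cn^{7/24}$.

Before normalization, the state of one cell in $\varrho'$ is $|0\rangle\langle0|+ze^{-\beta h_{\rm cell}}$, plus terms with two or more atoms. The $j$-atom term has trace at most $(ze^{2\beta J}\ell)^j/j!$, so these terms total $O(n^2\ell^2)$.

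The one-atom part of $\sigma$ has matrix elements $z(e^{-\beta h})_{xy}$ for $x,y$ in the cell. Expand both exponentials in nearest-neighbor walks. They differ only by walks that leave the cell, and at most $2j\,2^j$ walks of $j$ steps do so. The absolute values of the entries of the difference therefore sum to $O(z)$, which bounds its trace norm.

Each cell state thus differs from $\sigma$ by $O(n+n^2\ell^2)=O(n^{3/4})$. Summing over the cells gives $O(n^{1/3})$, and Eq.~\eqref{eq:B} follows.

\section{Derivation of the loss law for a thermal gas}\label{app:zeno}

We prove Theorem~\ref{thm:zeno}. All constants here are absolute. We may assume $\delta<1/8$, since otherwise the claim is trivial.

\emph{Effect of one added line.} Compare the process with and without one extra line, using the same marks for all other pairs. At every time, exactly one line is alive in one system and dead or absent in the other. Indeed, suppose that this line has a marked crossing with a line alive in both systems. Then it is dead in both afterwards, and its partner takes over its role. All other crossings have the same outcome in the two systems. Tracers of this kind are a standard tool for annihilating particle systems~\cite{CRS}.

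It follows that adding or deleting a line changes the number of survivors by one. Let $\mu_V$ be obtained from $\mu$ by moving the mass outside $[-V,V]$ to $v=0$. Apply the previous remark to the lines starting in a long interval, and divide by its length. This shows that replacing $\mu$ by $\mu_V$ changes $\rho$ by at most $2\delta$. The corresponding function $F_V$ satisfies $|F_V-F|\le\delta$. In the rest of the proof, $s$ and $\rho$ refer to $\mu_V$.

\emph{Mean.} Fix a test line $\Lambda$ with $|v|\le V$ and let $X=-\ln u_\Lambda(\tau)$. By Eq.~\eqref{eq:u}, $X$ is a sum of terms $\phi(w)=-\ln[1-p(w)]$. For $|w|\le2V$ we have $p(w)\le2\kappa V\le4\delta<1/2$. Together with Eq.~\eqref{eq:kappa}, this gives
\[
\phi(w)\le4\kappa V,\qquad |w|\,\phi(w)=\kappa w^2[1+O(\delta)].
\]
The Mecke formula and the symmetry $s(v,\tau)=s(-v,\tau)$ yield
\begin{equation}\label{eq:mean}
\E X=\int_0^\tau d\tau'\int\mu_V(dv')\,s(v',\tau')\,|v-v'|\,\phi(v-v')=\tilde av^2+b+O(\delta T),
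\end{equation}
where $\tilde a(0)=b(0)=0$ and
\begin{equation}\label{eq:ab}
\frac{d\tilde a}{d\tau}=\kappa\rho,\qquad \frac{db}{d\tau}=\kappa\int v^2s(v,\tau)\,\mu_V(dv).
\end{equation}

\emph{Variance.} The variable $X$ depends only on the lines starting in the base of a backward cone. Their number $N$ is Poisson with mean $\bar N=2V\tau$. Add one independent line in the base. Let $\partial X$ be the resulting change of $X$, and let $m$ be the number of times the role described above is handed over before time $\tau$. Each line that takes the role crosses $\Lambda$ at most once, so $|\partial X|\le4\kappa V(1+m)$.

The event $m\ge j$ requires a chain of $j$ further distinct lines, with consecutive marked crossings at increasing times. Since $K\le4\kappa V^2$, the Mecke formula bounds the expected number of such chains by $(4T)^j/j!$. Therefore
\[
\E(1+m)^2\le\sum_{j\ge0}(2j+1)\min\{1,(4T)^j/j!\}\le C(1+T)^2 .
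\]

Given $N$, let the $i$th independent variable consist of line $i$ and its marks with the lines of smaller index. The value $X_i$ obtained by deleting line $i$ does not depend on this variable. The Efron-Stein inequality~\cite{BLM} then states that $\Var(X|N)\le\sum_i\E[(X-X_i)^2|N]$. The mean of the right side over $N$ is $\bar N\,\E(\partial X)^2$.

The Poisson Poincar\'e inequality~\cite{LP} states that $\Var\psi(N)\le\bar N\,\E[\psi(N+1)-\psi(N)]^2$. Applied to $\psi(N)=\E(X|N)$, it bounds the remaining part of the variance by the same quantity. Hence
\begin{equation}
\Var X\le2\bar N\,\E(\partial X)^2\le C\kappa V\,T(1+T)^2\le C\mathcal E,\qquad \mathcal E=\delta(1+T)^3 .
\end{equation}
Since $X\ge0$, Taylor's formula gives $|\E e^{-X}-e^{-\E X}|\le\frac12\Var X$. With Eq.~\eqref{eq:mean} we obtain
\begin{equation}\label{eq:sab}
s(v,\tau)=e^{-\tilde av^2-b}+O(\mathcal E).
\end{equation}

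\emph{Closing the equations.} Insert Eq.~\eqref{eq:sab} in Eq.~\eqref{eq:ab}:
\[
\frac{d\tilde a}{d\tau}=\kappa\big[e^{-b}F_V(\tilde a)+O(\mathcal E)\big],\qquad \frac{db}{d\tau}=\kappa\big[-e^{-b}F_V'(\tilde a)+O(V^2\mathcal E)\big].
\]
The leading terms cancel in the derivative of $b+\ln F_V(\tilde a)$. Since $|F_V'|\le V^2F_V$, that derivative is $O(\kappa V^2\mathcal E)$. Both $e^{-b}$ and $F_V$ lie in $(0,1]$, so
\begin{equation}\label{eq:bF}
|e^{-b}-F_V(\tilde a)|\le|b+\ln F_V(\tilde a)|\le C\mathcal E\,T .
\end{equation}
It follows that $d\tilde a/d\tau=\kappa\big[F(\tilde a)^2+O(\mathcal E(1+T))\big]$.

Compare this with Eq.~\eqref{eq:Fa}. Because $F^2$ is decreasing, $|\tilde a-a|$ can grow only through the error term. Thus $V^2|\tilde a-a|\le C\mathcal E(1+T)^2$. As functions of $a\ge0$, both $F_V(a)$ and $e^{-av^2}$ are Lipschitz with constant $V^2$. Equations~\eqref{eq:sab} and~\eqref{eq:bF} now give
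\[
s(v,\tau)=F_V(a)\,e^{-av^2}+O\big(\delta(1+T)^5\big).
\]
If $\mu=\mu_V$, this is the bound on $s-s_Z$. In general, integrating over $\mu_V$ and using $|F_V-F|\le\delta$ gives Eq.~\eqref{eq:zeno}. \qed

\end{document}
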